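\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Rset}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\reg}{M_{\mathrm{reg}}}
\newcommand{\topwedge}{\wedge^{\mathrm{top}}}
\DeclareMathOperator{\Mod}{Mod}
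\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[Modular classes in the singular case]
{Modular classes of singular twisted Poisson structures on Lie algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the formula of Kosmann-Schwarzbach and Yakimov for the modular class
of a regular twisted Poisson structure to structures of non-constant rank.
The class is computed from a canonical representation of the module of
sections in the image of the Poisson map. The formula holds for every
structure up to the differential of a locally bounded function. It holds
exactly when, for instance, the kernel is defined by a form without zeros of
infinite order, which includes all real-analytic structures and all solvable
foliations. One zero of infinite order can defeat any formula of this kind:
we construct two Poisson structures on $S^8$, analytic outside a point, with
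the same singular foliation, of which only one is unimodular.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

The modular class of a Poisson manifold, studied by Weinstein in \cite{W}, is
the obstruction to the existence of a density preserved by all Hamiltonian
flows. Evens, Lu and Weinstein \cite{ELW} attached a class $\Mod A$ of the
same kind to every Lie algebroid $A$. For a twisted Poisson structure
$(\pi,\psi)$ on $A$, in the sense of \cite{SW,R}, a modular class
$\theta(A,\pi,\psi)\in H^1(A^*)$ was introduced by Kosmann-Schwarzbach and
Laurent-Gengoux \cite{KL}. By a theorem of Kosmann-Schwarzbach and Weinstein
\cite{KW},
\begin{equation}\label{rel}
2\,\theta(A,\pi,\psi)=\Mod(A^*)-(\pi^\sharp)^*(\Mod A)\ .
\end{equation}

Suppose that $\pi^\sharp\colon A^*\to A$ has constant rank, with image $B$ and
kernel $C$. Kosmann-Schwarzbach and Yakimov \cite{KY} proved that
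$\theta(A,\pi,\psi)$ is then the pull-back of the characteristic class of the
representation of $B$ on $\topwedge C$ by Lie derivatives. Thus the modular
class is determined by the subalgebroid $B$, and not by the particular
structure of which it is the image. For regular Poisson manifolds this is the
relation between the modular class and the Reeb class of the symplectic
foliation \cite{W,AB,C}. The formula was extended to morphisms of constant
rank in \cite[Theorem 4.7]{KLW}.

Less is known when the rank varies. Pedroza, Velasco-Barreras and Vorobiev
\cite{PVV}, who point out the lack of a direct analogue of the Reeb class,
gave criteria for unimodularity near a singular leaf. The Poisson modules
defined by degeneracy divisors were studied by Polishchuk \cite{P} and by
Gualtieri and Pym \cite{GP} in the holomorphic setting, and Klaasse \cite{Kl}
treated smooth structures of divisor type. Lavau \cite{L}, building on
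\cite{CL}, defined a modular class for the singular foliations which are
\emph{solvable}, that is, which have a finite resolution by vector bundles.
The modular class of a Poisson structure is not a fixed multiple of Lavau's
class of its foliation (Example \ref{exlog}).

In this paper we ask whether the theorem of \cite{KY} survives without
regularity. The subalgebroid $B$ must be replaced by the module
$\cB=\pi^\sharp(\Ga(A^*))$, which for a Poisson manifold is the singular
symplectic foliation. From $\cB$ alone we construct a representation $\cK$ of
$\cB$. It consists of the sections of $(\topwedge C)^{\otimes 2}$ whose
components lie in the ideal of minors of $\cB$. Our main result, Theorem
\ref{main}, is the formula
\begin{equation}\label{introformula}
\theta(A,\pi,\psi)=\tfrac12\,(\pi^\sharp_\cB)^*\,\theta(\cB,\cK)\ ,
\end{equation}
where $\theta(\cB,\cK)$ is the characteristic class of $\cK$. For an arbitrary
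structure it holds up to the differential of a locally bounded function. It
holds exactly whenever $\cK$ is a line bundle, and we prove that this is so
for all structures of \emph{finite type}. These are the structures whose
kernel is locally defined, at the regular points, by a smooth form with no
zero of infinite order. Section \ref{singular} contains the construction and
the proof. The main step is a division lemma for smooth functions, whose proof
combines an algebraic argument of Seidenberg \cite{S} with an integrability
estimate.

In Section \ref{finite} we show that the following structures are of finite
type: real-analytic structures, generically non-degenerate ones, those with a
solvable image, and those whose highest non-zero power $\pi^r$ is nowhere
flat. In the analytic case we split \eqref{introformula} into a transverse
term and the class of a divisor. We also extend the formula to morphisms of
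Lie algebroids and to Dirac structures.

In Section \ref{counter} we show that the hypothesis cannot be dropped, even
at a single point. Theorem \ref{sphere} gives Poisson structures on $S^8$,
real-analytic outside one point, which have the same singular foliation and
whose modular classes fill an infinite-dimensional vector space. Therefore no
formula in terms of $\cB$ gives the modular class of every smooth Poisson
structure. We end with examples, one of which shows that ``locally bounded''
cannot be replaced by ``continuous'' in the general statement.

\section{The modular class of a singular twisted Poisson structure}
\label{singular}

\subsection{Twisted Poisson structures and morphisms}
Let $M$ be a connected manifold and let $\cO=C^\infty(M)$. The sections of a
vector bundle over $M$ form a finitely generated projective $\cO$-module. By a
partition of unity, membership in a finitely generated submodule is a local
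condition. A function or a section is \emph{flat} at a point if its Taylor
series at that point is zero.

Let $A\to M$ be a Lie algebroid of rank $n$, with anchor $\rho$, differential
$d_A$ and Lie derivatives $\cL_X$. A \emph{twisted Poisson structure} on $A$
consists of $\pi\in\Ga(\wedge^2A)$ and a closed $\psi\in\Ga(\wedge^3A^*)$ with
$\frac12[\pi,\pi]_A=(\wedge^3\pi^\sharp)\psi$, where
$\pi^\sharp\alpha=i_\alpha\pi$. The bracket
\begin{equation}\label{bracket}
[\alpha,\beta]_{\pi,\psi}=\cL_{\pi^\sharp\alpha}\beta
-\cL_{\pi^\sharp\beta}\alpha-d_A(\pi(\alpha,\beta))
+\psi(\pi^\sharp\alpha,\pi^\sharp\beta,\,\cdot\,)
\end{equation}
makes $A^*$ a Lie algebroid and $\pi^\sharp$ a morphism \cite{SW,R}.

It will be convenient to work with an arbitrary morphism of Lie algebroids
$\Phi\colon E\to A$ over the identity of $M$. Let $e=\rk E$. A section $a$ of
$E$ acts on $\Ga(E)$ by $[a,\,\cdot\,]_E$ and on $\Ga(A)$ by
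$[\Phi a,\,\cdot\,]_A$. These operators extend to a derivation $D_a$ of the
tensors built from $E$ and $A$, which commutes with contractions. By
\cite[Theorem 3.3]{KW}, $D$ is a representation of $E$ on the line bundle
\[
Q=\wedge^eE\otimes\wedge^nA^*\ ,
\]
and its characteristic class is $\Mod\Phi=\Mod E-\Phi^*(\Mod A)$. Equation
\eqref{rel}, which is \cite[Theorem 4.1]{KW}, reads
$2\,\theta(A,\pi,\psi)=\Mod\pi^\sharp$.

\subsection{A canonical representation in the singular case}
The \emph{image} of $\Phi$ is the module $\cB=\Phi(\Ga(E))\subset\Ga(A)$. It
is closed under the bracket of $A$. For $x\in M$, let $B_x$ and $C_x$ be the
image and the kernel of $\Phi_x$, and let $B_x^\circ\subset A_x^*$ be the
annihilator of $B_x$. Let $M_k$ be the interior of the set where $\dim B_x=k$.
The union $\reg$ of the sets $M_k$ is open and dense, because the rank is
lower semicontinuous. Over $\reg$ we have the line bundle
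\[
\Lambda=\topwedge C\otimes\topwedge B^\circ\ .
\]
Over $M_k$ it is a sub-bundle of
\[
W_k=\wedge^{e-k}E\otimes\wedge^{n-k}A^*\ ,
\]
and $W_k$ is defined on all of $M$. Let $\cI_k\subset\cO$ be the ideal
generated by the functions $\la X_1\wedge\dots\wedge X_k,\beta\ra$, where
$X_i\in\cB$ and $\beta\in\Ga(\wedge^kA^*)$, with $\cI_0=\cO$. This is a
Fitting ideal of $\Ga(A)/\cB$. Locally, it is generated by the $k\times k$
minors of $\Phi$.

\begin{definition}\label{defK}
Let $\cK$ be the set of the smooth sections $\tau$ of $\Lambda$ over $\reg$
such that, for every $k$, $\tau|_{M_k}$ is the restriction of an element of
$\cI_k\,\Ga(W_k)$. Let $\cR$ be the algebra of the smooth functions $u$ on
$\reg$ such that $u\,(\cI_k|_{M_k})\subset\cI_k|_{M_k}$ for every $k$.
\end{definition}

Restriction to $\reg$ identifies $\cO$ with a subalgebra of $\cR$, and $\cK$
is an $\cR$-module. We shall see in Lemma \ref{structure} that the operators
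$D_a$ preserve $\cK$. We call $\cK$ the \emph{canonical representation}.

\begin{definition}\label{deffinite}
The morphism $\Phi$ is of \emph{finite type at} $x\in M$ if there are a
neighbourhood $U$ of $x$, an integer $k$ with $\reg\cap U\subset M_k$, and a
smooth section of $W_k$ over $U$ which is not flat at $x$ and which takes its
values in $\Lambda$ over $\reg\cap U$. It is of \emph{finite type} if this
holds at every point.
\end{definition}

Now let $\Phi=\pi^\sharp$. Skew-symmetry gives $C=B^\circ$, so that
$\Lambda=(\topwedge B^\circ)^{\otimes2}$. If $\gamma$ is a section of $C$ over
$\reg$, then \eqref{bracket} reduces to
$[\alpha,\gamma]_{\pi,\psi}=\cL_{\pi^\sharp\alpha}\gamma$. Hence
\begin{equation}\label{action}
D_\alpha\tau=\cL_X\tau\ ,\qquad X=\pi^\sharp\alpha\ ,
\end{equation}
for all sections $\tau$ of $\Lambda$. Over $\reg$ this is the square of the
representation on $\topwedge C$ used in \cite{KY}. It follows that \emph{the
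algebra $\cR$, the module $\cK$, the action of $\cB$ on $\cK$, and the
property of being of finite type depend only on $A$ and $\cB$}.

In this case the finite type condition at $x$ has a simpler form. Near $x$,
the kernel must have a constant dimension $q$ on $\reg$, and some smooth local
section $\sigma$ of $\wedge^qA^*$, not flat at $x$, must take its values in
$\topwedge C$ over $\reg$. Indeed, $\sigma\otimes\sigma$ is then as in
Definition \ref{deffinite}. Conversely, one obtains $\sigma$ by contracting
the second factor with a suitable element of a local frame.

\subsection{Characteristic classes of the image}
The module $\cB$ is a Lie--Rinehart algebra, and we use the first cohomology
of such algebras (see \cite{H}). A \emph{$1$-cocycle} is an $\cO$-linear map
$\xi\colon\cB\to\cO$ such that
\[
\xi([X,Y]_A)=\rho(X)\xi(Y)-\rho(Y)\xi(X)\ .
\]
The quotient of the space of cocycles by the maps $X\mapsto\rho(X)h$, with
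$h\in\cO$, is denoted by $H^1(\cB)$. The surjection
$\Phi_\cB\colon\Ga(E)\to\cB$ defined by $\Phi$ induces a map
\[
\Phi_\cB^*\colon H^1(\cB)\to H^1(E)\ .
\]
This map is injective: if $\xi(\Phi a)=\rho(\Phi a)h$ for all $a$, then $\xi$
is the coboundary of $h$.

Representations of $\cB$ on line bundles, and their characteristic classes,
are defined as for Lie algebroids \cite{ELW}. If the line bundle $F$ has a
nowhere-vanishing section $s$, then $\theta(\cB,F)$ is the class of the
cocycle $\xi$ given by $X\cdot s=\xi(X)s$. In general one sets
$\theta(\cB,F)=\frac12\theta(\cB,F^{\otimes2})$. We identify a line bundle
with its module of sections.

\subsection{Relation between $\cK$ and $Q$}
Let us say that a function on $\reg$ is \emph{locally bounded on $M$} if it is
bounded on the intersection of $\reg$ with each compact subset of $M$.

\begin{lemma}\label{structure}
{\rm(i)} There is an isomorphism of line bundles
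$\kappa\colon Q|_{\reg}\to\Lambda$ which commutes with the operators $D_a$,
and such that $\cK$ is the $\cR$-module generated by $\kappa(\Ga(Q))$. The
operators $D_a$ preserve $\cR$ and $\cK$.

\noindent{\rm(ii)} Let $u\in\cR$, and let $U$ be an open set over which $E$
and $A$ are trivial. For each $k$ there is a smooth endomorphism $P$ of
$W_k|_U$ which acts on $\Lambda$, over $M_k\cap U$, as multiplication by $u$.
In particular, $u$ is locally bounded on $M$.
\end{lemma}

\begin{proof}
Regard $\wedge^k\Phi$ as a section of $\wedge^kE^*\otimes\wedge^kA$.
Contraction with it defines a bundle map $\kappa_k\colon Q\to W_k$ over $M$.
Since $\Phi$ preserves brackets, $D_a\Phi=0$. Hence $\kappa_k$ commutes with
$D_a$.

At a point $x$ of rank $k$, choose bases $(\epsilon_i)$ of $E_x$ and $(f_i)$
of $A_x$ with $\Phi\epsilon_i=f_i$ for $i\le k$ and $\Phi\epsilon_i=0$ for
$i>k$. Then $\kappa_k$ sends
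$\epsilon_1\wedge\dots\wedge\epsilon_e\otimes f^1\wedge\dots\wedge f^n$ to
\[
\pm\,\epsilon_{k+1}\wedge\dots\wedge\epsilon_e\otimes
f^{k+1}\wedge\dots\wedge f^n\ .
\]
So the map $\kappa$ which equals $\kappa_k$ over $M_k$ is an isomorphism onto
$\Lambda$.

In local frames, the components of $\kappa_k$ are the $k\times k$ minors of
$\Phi$, up to sign. Therefore $\cI_k$ is generated by the functions
\begin{equation}\label{gens}
\la\kappa_k\nu,w\ra\ ,\qquad\nu\in\Ga(Q),\quad w\in\Ga(W_k^*)\ .
\end{equation}
It follows that $\kappa_k\nu\in\cI_k\Ga(W_k)$, and so
$\kappa(\Ga(Q))\subset\cK$.

Conversely, let $\tau\in\cK$ and write $\tau=\kappa(\tilde\nu)$, where
$\tilde\nu$ is a section of $Q$ over $\reg$. Choose finitely many
$\nu_j\in\Ga(Q)$ and $\nu_j^*\in\Ga(Q^*)$ with
$\sum_j\la\nu_j,\nu_j^*\ra=1$, and set $u_j=\la\tilde\nu,\nu_j^*\ra$. Since
$Q$ has rank one, $\tau=\sum_ju_j\kappa(\nu_j)$. For the same reason, on $M_k$,
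\[
u_j\,\la\kappa_k\nu,w\ra=\la\nu,\nu_j^*\ra\,\la\tau,w\ra\in\cI_k|_{M_k}\ .
\]
Thus $u_j\in\cR$, and $\cK$ is generated by $\kappa(\Ga(Q))$.

Applying $D_a$ to the functions \eqref{gens} shows that $\cI_k$ is stable
under $D_a$. By the Leibniz rule, so are $\cR$ and $\cK$. This proves (i).

For (ii), let $\nu$ be a frame of $Q|_U$ and let $g_i$ be the components of
$\kappa_k\nu$ in a frame of $W_k|_U$. They generate the same ideal of
$C^\infty(U)$ as $\cI_k$. Hence $ug_i=\sum_jP_{ij}g_j$ on $M_k\cap U$, for
some $P_{ij}\in C^\infty(U)$. Since $\kappa_k\nu$ spans $\Lambda$ over
$M_k\cap U$, the matrix $P$ has the required property, and $|u|\le\|P\|$
there.
\end{proof}

\subsection{A division lemma}
An eigenvalue of a smooth matrix need not be smooth. We shall show that it is
smooth if it has a smooth eigenvector which is nowhere flat. This follows from
the next lemma; for other results on quotients of smooth functions, see
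\cite{JP}. Step (a) of the proof is the argument by which Seidenberg \cite{S}
showed that a derivation of a domain containing $\mathbb Q$ preserves its
complete integral closure.

\begin{lemma}\label{division}
Let $g$ be a smooth function on an open set $U\subset\Rset^d$ which is flat at
no point, and let $u$ be a function on $\Omega=\{g\neq0\}$. If $gu^j$ extends
to a smooth function on $U$ for every $j\ge1$, then $u$ extends to a smooth
function on $U$.
\end{lemma}

\begin{proof}
The set $\Omega$ is dense, so extensions are unique and the question is local.
Let $x_0$ be a zero of $g$, of order $m$. The homogeneous part of degree $m$
of the Taylor series of $g$ is non-zero on each vector of some basis. After a
linear change of coordinates, we may therefore assume that $U$ is a cube on
which
\[
|\partial_i^mg|\ge c>0\ ,\qquad i=1,\dots,d\ .
\]
On a segment parallel to an axis, $g$ then has at most $m$ zeros, each of
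order at most $m$. In particular $U\setminus\Omega$ has measure zero.

Let $\ell$ be the measure of the part of such a segment where
$|g|\le\varepsilon$. If $\ell>0$, this set contains $m+1$ points at mutual
distances at least $\ell/(2m+2)$. The divided difference of $g$ at these
points has absolute value at least $c/m!$ and at most
$(m+1)\,\varepsilon\,((2m+2)/\ell)^m$. Hence $\ell\le c'\varepsilon^{1/m}$,
with $c'$ independent of the segment. Consequently,
\begin{equation}\label{integrable}
|g|^{-\beta}\in L^1(U)\qquad\text{for }0<\beta<1/m\ .
\end{equation}

Let $\cA$ be the set of the functions $v\in C^\infty(\Omega)$ for which there
is an integer $p\ge1$ such that all the functions $g^pv^j$, $j\ge1$, extend
smoothly to $U$. Then $u\in\cA$. Let $v\in\cA$ and set $G=g^p$. We prove three
statements.

(a) \emph{The derivatives $\partial_iv$ belong to $\cA$.} For $x\in\Omega$,
let $x_s$ be the point obtained by adding a small number $s$ to the $i$-th
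coordinate of $x$. Then
\[
G(x)G(x_s)\,(v(x_s)-v(x))^j
=\sum_{l=0}^j(-1)^{j-l}\binom jl(Gv^{j-l})(x)\,(Gv^l)(x_s)\ .
\]
Differentiating $j$ times at $s=0$, we obtain
\[
j!\,G^2(\partial_iv)^j
=\sum_{l=0}^j(-1)^{j-l}\binom jl(Gv^{j-l})\,\partial_i^j(Gv^l)\ .
\]
The right-hand side extends smoothly to $U$, for every $j$.

(b) \emph{The function $v$ is locally integrable on $U$.} On a compact subset
of $U$, the function $Gv^j$ is bounded, so $|v|\le c_j|g|^{-p/j}$. It suffices
to take $j>pm$ and to use \eqref{integrable}.

(c) \emph{The function $\partial_iv$ is the $i$-th derivative of $v$ in the
sense of distributions on $U$.} Restrict all functions to a segment parallel
to the $i$-th axis. At a zero of $g$ on this segment, $G$ has a finite order
$b$. If $Gv$ had order $b'<b$, then $Gv^j$ would have order $b-j(b-b')$, which
is negative for large $j$. So $Gv$ has order at least $b$, and $v=(Gv)/G$
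extends smoothly to the whole segment. We may thus integrate by parts on each
segment. By (a) and (b), $v$ and $\partial_iv$ are locally integrable, and
Fubini's theorem gives (c).

By induction, all the distributional derivatives of $u$ are locally integrable
on $U$. By the Sobolev embedding theorem, $u$ agrees almost everywhere with a
smooth function. The two functions are continuous on $\Omega$, so they agree
there.
\end{proof}

The hypothesis on $g$ is needed: if $g$ is flat at $x_0$, then $gu^j$ is
smooth for $u=|x-x_0|$ and all $j$.

\begin{lemma}\label{RisO}
If $\Phi$ is of finite type, then $\cR=\cO$.
\end{lemma}

\begin{proof}
Let $u\in\cR$ and $x\in M$. Take $U$, $k$ and a section $\sigma$ of $W_k$ as
in Definition \ref{deffinite}. After shrinking $U$, we may assume that it is a
coordinate domain over which $E$ and $A$ are trivial, and that one component
$g$ of $\sigma$ is nowhere flat. Let $P$ be given by Lemma
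\ref{structure}\,(ii), and let $g_j$ be the corresponding component of the
smooth section $P^j\sigma$. Then $g_j=gu^j$ on the dense set $\reg\cap U$. By
continuity, $g_j=g\,(g_1/g)^j$ wherever $g\ne0$. By Lemma \ref{division},
$g_1/g$ extends smoothly to $U$. The extension agrees with $u$ on a dense
subset of $\reg\cap U$, hence on all of it. These local extensions are unique,
so they define an element of $\cO$.
\end{proof}

\subsection{A formula for the modular class}
We now return to twisted Poisson structures.

\begin{theorem}\label{main}
Let $(\pi,\psi)$ be any twisted Poisson structure on a Lie algebroid $A$. Let
$\cB=\pi^\sharp(\Ga(A^*))$, and let $\cR$ and $\cK$ be the algebra and the
representation attached to $\cB$ in Definition \ref{defK}.

\noindent{\rm(i)} There is a unique class $\theta_\pi\in H^1(\cB)$ such that
$\theta(A,\pi,\psi)=(\pi^\sharp_\cB)^*\theta_\pi$. The $\cR$-module $\cK$ is
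free of rank one. For a suitable generator $\tau$, the class $\theta_\pi$ is
represented by the cocycle $\xi$ defined by
\begin{equation}\label{xi}
\cL_X\tau=2\,\xi(X)\,\tau\ ,\qquad X\in\cB\ .
\end{equation}
If $\tau$ is replaced by any other generator, then $\xi(X)$ is replaced by
$\xi(X)+\rho(X)h$, where $h$ is smooth on $\reg$ and locally bounded on $M$.

\noindent{\rm(ii)} The $\cO$-module $\cK$ is a line bundle over $M$ if and
only if $\cR=\cO$. In that case
\begin{equation}\label{formula}
\theta(A,\pi,\psi)=\tfrac12\,(\pi^\sharp_\cB)^*\,\theta(\cB,\cK)\ .
\end{equation}

\noindent{\rm(iii)} If $\pi^\sharp$ is of finite type, then $\cK$ is a line
bundle and \eqref{formula} holds.
\end{theorem}

\begin{proof}
Here $Q=(\wedge^nA^*)^{\otimes2}$, so $Q$ has a nowhere-vanishing section
$\nu$. By \eqref{rel}, the section $Z$ of $A$ defined by
$D_\alpha\nu=2\la\alpha,Z\ra\nu$ represents $\theta(A,\pi,\psi)$. By Lemma
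\ref{structure}\,(i), $\tau=\kappa(\nu)$ is a basis of $\cK$ over $\cR$. By
the same lemma and \eqref{action},
\[
\cL_{\pi^\sharp\alpha}\tau=2\,\la\alpha,Z\ra\,\tau\qquad\text{on }\reg\ .
\]
If $\pi^\sharp\alpha=0$, then $\la\alpha,Z\ra$ vanishes on $\reg$, hence on
$M$. So $\xi(\pi^\sharp\alpha)=\la\alpha,Z\ra$ defines an $\cO$-linear map
$\xi\colon\cB\to\cO$, which satisfies \eqref{xi}. It is a cocycle, because $Z$
is one and $\pi^\sharp$ preserves brackets and anchors. Its class pulls back
to $\theta(A,\pi,\psi)$, and it is the only such class since
$(\pi^\sharp_\cB)^*$ is injective.

Any other generator is $v\tau$, with $v$ a unit of $\cR$, and it changes
$\xi(X)$ by $\rho(X)h$ with $h=\frac12\log|v|$. By Lemma
\ref{structure}\,(ii), both $v$ and $v^{-1}$ are locally bounded on $M$, and
so is $h$. This proves (i).

If $\cR=\cO$, then $\cK=\cO\tau$ is a trivial line bundle, and \eqref{xi} says
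that $\theta(\cB,\cK)=2\theta_\pi$. Conversely, suppose that $\cK$ is a line
bundle, and let $u\in\cR$. Multiplication by $u$ is an $\cO$-linear
endomorphism of $\cK$, so it is multiplication by an element of $\cO$.
Applying it to $\tau$ shows that $u\in\cO$. This proves (ii), and (iii)
follows from Lemma \ref{RisO}.
\end{proof}

If $\pi^\sharp$ has constant rank $k$, then $\cI_k=\cO$ and
$\cK=\Ga((\topwedge C)^{\otimes2})$, so \eqref{formula} is the formula of
\cite{KY}. Since $\cK$ depends only on $\cB$, we also obtain the following.

\begin{corollary}\label{invariance}
Let $(\pi,\psi)$ and $(\pi',\psi')$ be twisted Poisson structures on $A$ with
the same image $\cB$. Then $\theta_{\pi'}-\theta_\pi$ is represented by a
cocycle $X\mapsto\rho(X)h$, where $h$ is smooth on $\reg$ and locally bounded
on $M$. If one of the structures is of finite type, then
$\theta_{\pi'}=\theta_\pi$. In particular, one modular class then vanishes if
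and only if the other does.
\end{corollary}

\begin{remark}
The cocycle $\xi$ can be made explicit. At a point of rank $2r$, a basis in
which $\pi=\sum_{i\le r}f_{2i-1}\wedge f_{2i}$ shows that
$\wedge^{2r}\pi^\sharp=(\pi^r/r!)\otimes(\pi^r/r!)$. So if
$\nu=\lambda\otimes\lambda$ on an open set, then over $M_{2r}$
\begin{equation}\label{pfaffian}
\tau=s\otimes s\ ,\qquad\cL_Xs=\xi(X)\,s\ ,\qquad\text{where }
s=\tfrac1{r!}\,i_{\pi^r}\lambda\ .
\end{equation}
\end{remark}

\section{Structures of finite type}\label{finite}

\subsection{Criteria}
The three conditions below can be checked locally.

\begin{proposition}\label{criteria}
A twisted Poisson structure is of finite type in each of the following cases.
\begin{enumerate}
\item For some $r$, $\pi^{r+1}=0$ and $\pi^r$ is nowhere flat. This holds if
$\pi$ is real-analytic.
\item The bundle $B$ over $\reg$ extends to a vector sub-bundle of $A$. This
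holds if $\pi$ is non-degenerate on a dense set.
\item The sheaf of modules defined by $\cB$ has, locally, a finite resolution
by free modules of finite rank.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (1), $\reg=\{\pi^r\ne0\}$, and we take $\sigma=i_{\pi^r}\lambda$ for a
local frame $\lambda$ of $\wedge^nA^*$. In case (2), we take a local frame of
the top exterior power of the annihilator of the sub-bundle.

In case (3), we work on a small coordinate ball $U$ around a point $x_0$. By
Schanuel's lemma, the kernel of $\pi^\sharp$ on sections also has a finite
resolution by finitely generated projective modules. So there is a complex of
vector bundles over $U$,
\[
0\longrightarrow E_l\stackrel{d_l}\longrightarrow\cdots\longrightarrow E_1
\stackrel{d_1}\longrightarrow E_0=A^*
\stackrel{d_0=\pi^\sharp}\longrightarrow A\ ,
\]
whose complex of sections is exact at $\Ga(E_i)$ for all $i\ge0$. On the dense
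open set where all the $d_i$ have locally constant rank, the complex of fibres
is exact at the same places. Hence $C$ has dimension
\[
q=\sum_{i\ge1}(-1)^{i-1}\rk E_i
\]
at all points of $\reg\cap U$.

We claim that the complex of Taylor series at $x_0$ is exact at $E_i$ for all
$i\ge1$. By Borel's theorem, a formal cycle is the Taylor series of some
$v\in\Ga(E_i)$ such that $d_iv$ is flat at $x_0$. Finitely many functions flat
at $x_0$ are all divisible by one smooth function $\phi$ which is flat at
$x_0$ and positive elsewhere \cite[Lemme V.2.4]{T}. Write $d_iv=\phi w$. Then
$d_{i-1}w=0$, so $w=d_iv'$ for some $v'$, and $v-\phi v'$ lies in the image of
$d_{i+1}$. Since $\phi v'$ is flat at $x_0$, the claim follows.

Thus the Taylor series of $d_1$ has rank $q$ over the field of fractions of
the ring of formal power series. So there are sections $v_1,\dots,v_q$ of
$E_1$ such that $\sigma=d_1v_1\wedge\dots\wedge d_1v_q$ is not flat at $x_0$.
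This form takes its values in $\topwedge C$ over $\reg\cap U$.
\end{proof}

\subsection{Real-analytic structures}
Assume that the vector bundle $A$ and the bivector $\pi$ are real-analytic.
Let $2r$ be the maximal rank of $\pi$ and let $q=n-2r$. Denote by $\cT$ the
module of the smooth sections of $\wedge^qA^*$ which take their values in
$\topwedge C$ over $\reg$. Denote by $\cJ$ the ideal of the smooth functions
which, near each point, are multiples of the greatest common divisor of the
components of $\pi^r$ in the ring of analytic germs.

\begin{corollary}\label{analytic}
The modules $\cT$ and $\cJ$ are line bundles, on which $\cB$ is represented by
$\cL_X$ and $\rho(X)$ respectively, and
\[
\theta(A,\pi,\psi)=(\pi^\sharp_\cB)^*
\bigl(\theta(\cB,\cT)+\theta(\cB,\cJ)\bigr)\ .
\]
\end{corollary}

\begin{proof}
We work locally, with an analytic frame $\lambda$ and with $s$ as in
\eqref{pfaffian}. The elements of $\cT$ are the smooth solutions $\sigma$ of
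the analytic linear system $\sigma\otimes s=s\otimes\sigma$. The sheaf of
analytic solutions is coherent. Since the rings of analytic germs are
factorial, each of its stalks is generated by $s/\delta$, where $\delta$ is a
greatest common divisor of the components of $s$. Hence, near any point,
$s=\delta\sigma$, where $\sigma$ generates this sheaf and $\delta$ generates
$\cJ$.

The ring of smooth germs is flat over the ring of analytic germs
\cite[Chapter VI]{M}, so $\sigma$ also generates the smooth solutions. As
$\sigma$ and $\delta$ are non-zero on a dense set, $\cT$ and $\cJ$ are line
bundles. The representation of $B$ on $\topwedge C$ over $\reg$ gives a
representation of $\cB$ on $\cT$, say $\cL_X\sigma=\eta(X)\sigma$. Then
\eqref{pfaffian} yields $\rho(X)\delta=(\xi(X)-\eta(X))\delta$, so $\cB$ is
represented on $\cJ$. Finally $\cK$ is locally generated by
$\delta^2\sigma\otimes\sigma$. Therefore
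$\cK\simeq(\cJ\otimes\cT)^{\otimes2}$ as a representation, and we apply
\eqref{formula}.
\end{proof}

The term $\theta(\cB,\cT)$ is the direct analogue of the class in \cite{KY}.
The term $\theta(\cB,\cJ)$ is a divisor class of the kind considered in
\cite{P,GP,Kl}. It vanishes when the components of $\pi^r$ have no common
factor at any point.

\subsection{Morphisms and Dirac structures}
Lemmas \ref{structure} and \ref{RisO} did not use skew-symmetry. They give the
following extension of \cite[Theorem 4.7]{KLW} to morphisms of non-constant
rank.

\begin{theorem}\label{morphisms}
Let $\Phi\colon E\to A$ be a morphism of Lie algebroids of finite type. Then
$\cK$ is a representation of $E$ on a line bundle, and $\Mod\Phi$ is its
characteristic class. If the Lie algebras $C_x$, $x\in\reg$, are unimodular,
then this representation factors through $\cB$, and
$\Mod\Phi=\Phi_\cB^*\,\theta(\cB,\cK)$.
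\end{theorem}

\begin{proof}
By the two lemmas, $\kappa$ is an isomorphism from $\Ga(Q)$ onto $\cK$ which
commutes with the operators $D_a$. This gives the first statement. If
$\Phi a=0$, then $D_a$ acts on $\Lambda_x$ as multiplication by the trace of
$\mathrm{ad}_{a(x)}$ on $C_x$. This gives the second.
\end{proof}

Now let $L\subset A\oplus A^*$ be a Dirac structure for the Courant bracket
twisted by a closed $3$-form \cite{SW,R}, and let $\Phi\colon L\to A$ be the
projection. For $A=TM$, the class $\Mod\Phi$ is the modular class $\Mod L$.

\begin{corollary}
If $\Phi\colon L\to A$ is of finite type, then
$\Mod\Phi=\Phi_\cB^*\,\theta(\cB,\cK)$, and the class $\theta(\cB,\cK)$
depends only on $A$ and $\cB$.
\end{corollary}

\begin{proof}
Since $L$ is maximal isotropic, $C=L\cap A^*=B^\circ$. For a section $\gamma$
of $C$, the bracket $[X+\alpha,\gamma]$ equals $\cL_X\gamma$. Hence $C$ is
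abelian, $\Lambda=(\topwedge B^\circ)^{\otimes2}$, and $X+\alpha$ acts on
$\Lambda$ by $\cL_X$. Both $\wedge^{n-k}L$ and $\wedge^{n-k}A^*$ are direct
summands of $\wedge^{n-k}(A\oplus A^*)$. So the condition in Definition
\ref{defK} is unchanged if $W_k$ is replaced by
$(\wedge^{n-k}A^*)^{\otimes2}$, and it then involves only $\cB$. We conclude
by Theorem \ref{morphisms}.
\end{proof}

\section{Poisson structures with the same singular foliation}\label{counter}

In this section $A=TM$ and $\psi=0$. Thus $\cB$ is the module generated by the
Hamiltonian vector fields, and $\pi$ is unimodular if and only if
$\theta_\pi=0$.

\subsection{A family of structures on the sphere}
Let
\[
S^8=\{(z,w)\in\mathbb C^4\times\Rset\ :\ |z|^2+w^2=1\}\ ,\qquad N=(0,1)\ .
\]
The torus $\mathbb T^4$ acts by rotating the coordinates $z_j$. Let
$R_1,\dots,R_4$ be the generators of this action, and set
\[
t=\sqrt{1-w}\ ,\qquad b=|z_1z_2z_3z_4|^2\ ,\qquad
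V_1=tR_1+R_2\ ,\qquad V_2=tR_3+R_4\ .
\]
Let $\cU$ be the vector space of the functions $\mathrm{Re}\,p(z_1)$, where
$p$ is a complex polynomial with $p(0)=0$. Fix any smooth function $\phi$ on
$[0,\infty)$ which is flat at $0$ and positive elsewhere. For $u\in\cU$, set
\[
h_u=t\,b\,u\ ,\qquad\pi_u=e^{h_u}\,\phi(t)\,V_1\wedge V_2\ .
\]

\begin{theorem}\label{sphere}
The bivectors $\pi_u$ are smooth Poisson structures on $S^8$, and they all
have the same image $\cB$. They are of finite type at every point other than
$N$, and they are real-analytic outside $N$ if $\phi(t)=e^{-1/t}$. The map
$u\mapsto\theta_{\pi_u}$ from $\cU$ to $H^1(\cB)$ is linear and injective. In
particular, $\pi_0$ is unimodular, while $\pi_u$ is not unimodular for
$u\ne0$.
\end{theorem}

\begin{proof}
The function $t^2$ is smooth and $\phi$ is flat at $0$. So $\phi(t)$ and
$t\phi(t)$ are smooth on $S^8$, and $\pi_0$ is smooth.

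Let $\eta_j$ be the $1$-form obtained from $R_j$ by means of the round metric,
multiplied by $\prod_{i\ne j}|z_i|^2$. Then $\eta_j(R_i)=\delta_{ij}\,b$.
Consider the smooth endomorphism of $TS^8$,
\[
G=R_2\otimes\eta_1+t^2R_1\otimes\eta_2+R_4\otimes\eta_3
+t^2R_3\otimes\eta_4\ .
\]
We have $GV_1=tbR_2+t^2bR_1=tb\,V_1$, and in the same way $GV_2=tb\,V_2$.
Hence $\pi_u^\sharp=e^{uG}\circ\pi_0^\sharp$, which shows that $\pi_u$ is
smooth. Taking transposes, we find $\pi_u^\sharp=\pi_0^\sharp\circ e^{uG^*}$.
Since $e^{uG^*}$ is an automorphism of $T^*S^8$, the structures $\pi_u$ and
$\pi_0$ have the same image.

The function $t$ is invariant under $\mathbb T^4$, so $V_1$ and $V_2$ commute
outside $N$. Therefore any multiple of $V_1\wedge V_2$ by a function is
Poisson there, and $\pi_u$ is Poisson on $S^8$ by continuity. Outside $N$, it
is a positive multiple of the non-zero analytic bivector $V_1\wedge V_2$, so
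it is of finite type by Proposition \ref{criteria}\,(1). The statement on
analyticity is clear.

Let $\lambda$ be the round volume form and let $s_u=i_{\pi_u}\lambda$, so that
$s_u=e^{h_u}s_0$. Outside $N$, the vector fields $V_1$ and $V_2$ preserve
$\lambda$ and $\pi_0$, and hence $s_0$. They span $B$ over $\reg$, where
$\cL_Xs_0$ is linear in $X$ over functions. So $\cL_Xs_0=0$ for all $X\in\cB$.
By \eqref{pfaffian}, the class $\theta_{\pi_u}$ is represented by the cocycle
which is given on $\reg$ by $X\mapsto X(h_u)$. This is linear in $u$.

Suppose that this cocycle is the coboundary of a smooth function $H$. Then the
continuous function $H-h_u$ is annihilated by $V_1$ and $V_2$ on the set
$\{b\ne0\}$. On an orbit of $\mathbb T^4$ in this set on which $t$ is
irrational, the flows of $V_1$ and $V_2$ generate a dense group of
translations, so $H-h_u$ is constant. Such orbits are dense in $S^8$, and
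therefore $H-h_u$ is invariant under $\mathbb T^4$. The average of $h_u$ over
$\mathbb T^4$ is zero, so $H-h_u$ equals the average $\bar H$ of $H$. Thus
$h_u=H-\bar H$ is smooth.

Near $N$, the $z_j$ are coordinates and $t=|z|/\sqrt{1+w}$. It follows that
$|z|\,b\,u$ is smooth at $z=0$. If $u\ne0$, there is a real line through $0$,
with parameter $y$, on which this function is $|y|$ times a non-zero
polynomial in $y$. Such a function is not smooth. Hence $u=0$.
\end{proof}

\begin{remark}
The flat function $\phi$ is arbitrary. So no condition which allows some
prescribed infinite order of vanishing can take the place of finite order in
Definition \ref{deffinite}. We do not claim that finite type is necessary for
each individual structure. The exact condition under which \eqref{formula} is
defined, and true, is $\cR=\cO$.
\end{remark}

\subsection{Examples}

\begin{example}\label{exlog}
Let $\pi=x\,\partial_x\wedge\partial_y$ on $\Rset^2$. The kernel is zero over
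$\reg$, so $\theta(\cB,\cT)=0$. On the other hand $\cJ=(x)$ and $\cK=(x^2)$,
so $\theta_\pi$ is the class of $X\mapsto X(x)/x$. It is not zero, because
this cocycle takes the value $1$ on $x\partial_x$. Here $\cB$ is isomorphic to
$\Ga(T^*M)$, so the class of \cite{L} pulls back to $\Mod(T^*M)$, which is
twice the modular class of $\pi$. For a regular Poisson structure, it pulls
back to the modular class itself.
\end{example}

\begin{example}
The partition into leaves does not determine the modular class, even for
polynomial structures. Let $\pi$ be the linear structure on
$\mathfrak{so}(3)^*=\Rset^3$, which is unimodular, and let $\pi'=f\pi$ with
$f=x^2+y^2+2z^2$. Both structures have as leaves the origin and the spheres
centred at it. If $\pi'$ were unimodular, then by \eqref{pfaffian} there would
be a smooth function $H$ with $H-\log f$ constant on each sphere. This would
give $H(0,0,c)-H(c,0,0)=\log2$ for all $c>0$, contradicting the continuity of
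$H$ at the origin.
\end{example}

In the last two examples, $\phi$ is a smooth function on $\Rset$ which is zero
for $t\le0$ and positive for $t>0$, and $\partial_i=\partial/\partial x_i$.

\begin{example}
On $\Rset^5$, with coordinates $(x_1,x_2,x_3,y,t)$, the Poisson structure
\[
\pi=\partial_1\wedge(y\,\partial_2+\phi(t)\,\partial_3)
\]
is nowhere flat and has rank at most $2$, so it is of finite type. Its
foliation is not solvable. Indeed, restricting the coefficient of $dx_3$ to
the $t$-axis maps the module of $1$-forms annihilated by $\pi^\sharp$ onto the
ideal of the functions of $t$ which vanish for $t\ge0$. This ideal equals its
product with $t$, so by Nakayama's lemma it is not finitely generated near
$0$. Hence $\cB$ is not finitely presented. Nevertheless, $\pi$ preserves the
Lebesgue measure, and so by Corollary \ref{invariance} every twisted Poisson
structure with the same image is unimodular.
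\end{example}

\begin{example}
On $\Rset^5$, with coordinates $(x_1,x_2,x_3,x_4,t)$, consider the Poisson
structures
\begin{align*}
\pi&=\phi(t)\,\partial_1\wedge\partial_2
+\phi(-t)\,\partial_3\wedge\partial_4\ ,\\
\pi'&=e^{x_1x_3}\phi(t)\,\partial_1\wedge\partial_2
+\phi(-t)\,\partial_3\wedge\partial_4\ .
\end{align*}
They have the same image. By \eqref{pfaffian}, $\theta_\pi=0$ and
$\theta_{\pi'}$ is represented by $X\mapsto X(h)$, where $h=x_1x_3$ for $t>0$
and $h=0$ for $t<0$. Suppose that $X(H)=X(h)$ on $\reg$ for all $X\in\cB$,
where $H$ is smooth on $\reg$ and continuous on $\Rset^5$. Then, on the
hyperplane $t=0$, the function $H-x_1x_3$ is independent of $x_1,x_2$, and $H$
is independent of $x_3,x_4$. So $x_1x_3$ is the sum of a function of
$(x_1,x_2)$ and a function of $(x_3,x_4)$, which is false. Thus the locally
bounded function in Theorem \ref{main}\,(i) and Corollary \ref{invariance}
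cannot in general be chosen continuous.
\end{example}

\end{document}
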